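\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\title{A short proof that ternary cyclotomic coefficients jump by at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gallot and Moree proved that if $p,q,r$ are distinct odd primes, then
two adjacent coefficients of the cyclotomic polynomial $\Phi_{pqr}(x)$ are never
more than one apart. We give a short proof that uses only the Chinese remainder
theorem and geometric series. It shows that the terms of $\Phi_{pqr}(x)/\Phi_p(x)$
with exponent in a given class modulo $p$ form, up to sign, a sum of distinct
powers of $x$.\\
\indent As a by-product we recover Bachman's bound for the distance between the
extreme coefficients of $\Phi_{pqr}(x)$.
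\end{abstract}

\section{Introduction}
Let
$$\Phi_n(x)=\sum_{k\ge 0}a_n(k)x^k$$
be the $n$th cyclotomic polynomial, the monic polynomial having the primitive
$n$th roots of unity as its simple zeros. One calls $n$ and $\Phi_n$ {\it ternary}
if $n=pqr$ is a product of three distinct odd primes. For such $n$, M\"obius
inversion of $x^n-1=\prod_{d\mid n}\Phi_d(x)$ gives
\begin{equation}
\label{product}
\Phi_n(x)=\frac{(1-x^{pqr})(1-x^p)(1-x^q)(1-x^r)}
{(1-x)(1-x^{pq})(1-x^{pr})(1-x^{qr})}.
\end{equation}
This is the only fact about cyclotomic polynomials that we shall use.

Emma Lehmer \cite{Lehmer} showed in 1936 that ternary coefficients can be
arbitrarily large. They nevertheless vary slowly with $k$. Leher
\cite[Theorem 57]{Leher} bounded their jumps by four, and Gallot and Moree
\cite{GM} found the sharp bound, which they named the {\it jump one} property.

\begin{Thm}
\label{main}
If $n=pqr$ with $p,q,r$ distinct odd primes, then
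$$|a_n(k)-a_n(k-1)|\le 1\quad\text{for every }k\ge 1.$$
\end{Thm}

\begin{cor}
Every integer between two coefficients of a ternary $\Phi_n$ is itself a
coefficient of $\Phi_n$.
\end{cor}

We know of three earlier proofs. Gallot and Moree combine a lemma of Kaplan
\cite{Kaplan} with the explicit evaluation of the coefficients of $\Phi_{pq}$,
and then rule out four sign patterns. Bzd\c{e}ga \cite{Bz}, who found the theorem
independently, attaches to each $k$ a number $F_k\in\{0,1,2\}$. He evaluates first
and second differences of this sequence, expresses the jump through eight of its
values, and rules out two patterns. Bachman \cite[Lemmas 1 and 2]{B2} writes the
jump as a signed sum of eight values of a characteristic function, applies a
lemma from \cite{B1} repeatedly, and rules out the configuration that remains.
Thus each proof first reaches the bound two and then needs a further argument to
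exclude equality.

The proof below has no exclusion step. We work with the power series
$$\frac{1-x}{1-x^p}\,\Phi_n(x)=\sum_{k\ge 0}g(k)x^k.$$
On putting $g(k)=0$ for $k<0$, we have
\begin{equation}
\label{jump}
a_n(k)-a_n(k-1)=g(k)-g(k-p).
\end{equation}
One identity will show that on each residue class modulo $p$ the values of $g$
lie either in $\{0,1\}$ or in $\{0,-1\}$. Since $k$ and $k-p$ belong to the same
class, the theorem follows.

The numbers $g(k)$ are not new. They occur in Bloom's formula \cite{Bloom} for
$a_n(k)$, and the bound $|g(k)|\le 1$ is due to Bachman \cite[Lemma 2]{B1}. That
their sign is governed by $k$ modulo $p$ can be extracted from the case analysis
by which Bzd\c{e}ga \cite[Section 3]{Bz} bounds the size of the coefficients,
although he does not use this for the jumps. Our contribution is a direct proof
of this fact, together with the observation that it suffices for Theorem
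\ref{main}. Sorting terms by their exponent modulo a prime factor of $n$ is a
standard device, which Elder \cite{Elder} applies systematically to $\Phi_n$
itself.

Section 2 recalls the binary argument that serves as our model. The proof of
Theorem \ref{main} consists of the lemma in Section 3 and its application in
Section 4. In Section 5 we note two further consequences.

\section{The binary case as a model}
For distinct primes $q$ and $r$ one has
$$\frac{\Phi_{qr}(x)}{1-x}=\frac{1-x^{qr}}{(1-x^q)(1-x^r)}
=\sum_{0\le i<r}\ \sum_{j\ge 0}x^{iq+jr}.$$
No exponent occurs twice, because $i$ is confined to $r$ consecutive integers.
Hence the nonzero coefficients of $\Phi_{qr}$ are alternately $1$ and $-1$. This
argument is classical, see e.g.\ \cite[Section 2]{Elder}. We shall apply the same
reasoning to $\Phi_{pqr}$, one residue class at a time.

\section{A lemma on four-term numerators}
\begin{Lem}
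\label{four}
Let $n=pqr$ with $p,q,r$ distinct primes. Let $A,B,C,D$ be integers in $[0,n)$
such that
\begin{equation}
\label{cong}
A\equiv B,\ \ C\equiv D \pmod{pq},\qquad A\equiv C,\ \ B\equiv D \pmod{pr}.
\end{equation}
Then the power series
$$S(x)=\frac{x^A-x^B-x^C+x^D}{(1-x^{pq})(1-x^{pr})}$$
is, up to an overall sign, a sum of distinct powers of $x$.
\end{Lem}
{\it Proof}. Interchanging the rows or the columns of
$\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ preserves
(\ref{cong}) and only changes the sign of $S$. So we may assume that $A$ is the
least of the four numbers. Then
$$B=A+bpq,\qquad C=A+cpr,\qquad\text{with } 0\le b<r \text{ and } c\ge 0.$$
By (\ref{cong}) the number $B+C-A$ is congruent to $D$ modulo both $pq$ and $pr$,
hence modulo $n$. As it lies in $[0,2n)$, it equals $D+\delta n$ with
$\delta\in\{0,1\}$. Therefore
$$x^A-x^B-x^C+x^D=x^A(1-x^{bpq})(1-x^{cpr})+\delta x^D(1-x^{n}),$$
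where $D=A+(b-r)pq+cpr$ if $\delta=1$. Dividing by $(1-x^{pq})(1-x^{pr})$ and
expanding the geometric series, we obtain
\begin{equation}
\label{key}
S(x)=\sum_{0\le i<b}\ \sum_{0\le j<c}x^{A+p(iq+jr)}
\ +\ \delta\sum_{b-r\le i<b}\ \sum_{j\ge c}x^{A+p(iq+jr)}.
\end{equation}
No pair $(i,j)$ occurs in both sums, since the ranges of $j$ are disjoint. In
both sums $i$ is one of the $r$ consecutive integers $b-r,\ldots,b-1$. The value
of $iq+jr$ determines $i$ modulo $r$, hence $i$, and hence $j$. So the exponents
in (\ref{key}) are distinct. \qed

\section{Proof of the jump one property}
{\it Proof of Theorem \ref{main}}. By (\ref{product}),
\begin{equation}
\label{G}
\sum_{k\ge 0}g(k)x^k=
\frac{(1-x^q-x^r+x^{q+r})(1+x^{qr}+\cdots+x^{(p-1)qr})}{(1-x^{pq})(1-x^{pr})}.
\end{equation}
Since $q+r<qr$, the exponents in the expanded numerator are the integers in
$[0,n)$ that are congruent to $0$, $q$, $r$ or $q+r$ modulo $qr$. Fix a residue
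class $m$ modulo $p$. By the Chinese remainder theorem it contains exactly one
exponent of each of these four kinds. Call them $A,B,C,D$, in this order. They
are congruent to one another modulo $p$, to $0,0,r,r$ modulo $q$, and to
$0,q,0,q$ modulo $r$, so they satisfy (\ref{cong}).

The denominator in (\ref{G}) is a polynomial in $x^p$, and hence
$$\sum_{k\equiv m\ (\mathrm{mod}\ p)}g(k)x^k
=\frac{x^A-x^B-x^C+x^D}{(1-x^{pq})(1-x^{pr})}.$$
By Lemma \ref{four} the values of $g$ on this class all lie in $\{0,1\}$ or all
lie in $\{0,-1\}$. Thus $|g(k)-g(k-p)|\le 1$ for every $k$, and (\ref{jump})
gives the theorem. \qed

\medskip
\noindent {\tt Remark}. The proof only needs $p,q,r\ge 2$ to be pairwise coprime.
It therefore also covers the ternary inclusion-exclusion polynomials of
\cite{B2}, which are defined by the right hand side of (\ref{product}).

\subsection{An example}
Take $p=3$, $q=5$ and $r=7$. Table 1 lists $A,B,C,D$ (before any interchange)
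and the series that the proof of Lemma \ref{four} produces.

\begin{center}
{\bf TABLE 1}\\[2mm]
\begin{tabular}{|c|c|c|l|}
\hline
$m$ & $A,B,C,D$ & $\delta$ & terms $g(k)x^k$ with $k\equiv m\pmod 3$\\
\hline
0 & $0,75,42,12$ & 1 & $1+x^{12}+x^{15}+x^{21}+x^{27}+x^{30}+\cdots$\\
\hline
1 & $70,40,7,82$ & 1 & $-(x^7+x^{22}+x^{28}+x^{37}+x^{40}+\cdots)$\\
\hline
2 & $35,5,77,47$ & 0 & $-(x^5+x^{20}+x^{26}+x^{41})$\\
\hline
\end{tabular}
\end{center}

\noindent Adding the three series and multiplying by $1+x+x^2$ gives
$$\Phi_{105}(x)=1+x+x^2-x^5-x^6-2x^7-x^8-x^9+x^{12}+\cdots.$$

\section{Alternating jumps and the range of the coefficients}
The property of $g$ proved in Section 4 has two more immediate consequences.
The first is a ternary analogue of the alternation recalled in Section 2. The
second is due to Bachman \cite[Corollary 3]{B1}, and it underlies the notion of
a coefficient optimal polynomial in \cite{GM}.

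\begin{Thm}
Let $n$ be ternary and let $p$ be any of its prime factors.\\
{\rm (a)} As $k\ge 1$ increases through a residue class modulo $p$, the nonzero
jumps $a_n(k)-a_n(k-1)$ alternate in sign.\\
{\rm (b)} Any two coefficients of $\Phi_n$ differ by at most $p$.
\end{Thm}
{\it Proof}. Section 4 assumed no ordering of the primes, so it applies to $p$.
Along a residue class, $g$ takes at most two values. Its moves up and down
therefore alternate, and (a) follows from (\ref{jump}).

Suppose that $g$ has its values in $\{0,1\}$ on $s$ of the classes, and in
$\{0,-1\}$ on the other $p-s$. By the definition of $g$,
$$a_n(k)=g(k)+g(k-1)+\cdots+g(k-p+1).$$
This sum has one term from each class. Hence $s-p\le a_n(k)\le s$ for all $k$,
which proves (b). \qed

\begin{thebibliography}{9}
\bibitem{B1} G. Bachman, On the coefficients of ternary cyclotomic polynomials,
{\it J. Number Theory} {\bf 100} (2003), 104--116.

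\bibitem{B2} G. Bachman, On ternary inclusion-exclusion polynomials,
{\it Integers} {\bf 10} (2010), A48, 623--638. Lemma numbers refer to
arXiv:1006.0518.

\bibitem{Bloom} D.M. Bloom, On the coefficients of the cyclotomic polynomials,
{\it Amer. Math. Monthly} {\bf 75} (1968), 372--377.

\bibitem{Bz} B. Bzd\c{e}ga, Bounds on ternary cyclotomic coefficients,
{\it Acta Arith.} {\bf 144} (2010), 5--16; arXiv:0812.4024.

\bibitem{Elder} S. Elder, Flat cyclotomic polynomials: a new approach,
arXiv:1207.5811.

\bibitem{GM} Y. Gallot and P. Moree, Neighboring ternary cyclotomic coefficients
differ by at most one, {\it J. Ramanujan Math. Soc.} {\bf 24} (2009), 235--248;
arXiv:0810.5496.

\bibitem{Kaplan} N. Kaplan, Flat cyclotomic polynomials of order three,
{\it J. Number Theory} {\bf 127} (2007), 118--126.

\bibitem{Leher} E. Leher, {\it Applications of the minimal transversal method in
numerical semigroups}, PhD thesis, Tel Aviv University, 2007.

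\bibitem{Lehmer} E. Lehmer, On the magnitude of the coefficients of the
cyclotomic polynomial, {\it Bull. Amer. Math. Soc.} {\bf 42} (1936), 389--392.
\end{thebibliography}

\end{document}
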